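\documentclass[a4paper,10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Multiple positive solutions for a superlinear problem:\\ a short proof via Schauder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the Dirichlet problem for $u''+(a^{+}(x)-\mu a^{-}(x))g(u)=0$, where the weight has $n$ positive humps and $g(s)/s$ crosses the first eigenvalue of each of them. By means of topological degree, Feltrin and Zanolin proved that there are at least $2^{n}-1$ positive solutions when $\mu$ is large. We give a short proof of their theorem, in which each solution comes from one application of Schauder's fixed point theorem. The weight is only integrable and $g$ is only continuous. The proof also allows a weaker assumption at zero, which is optimal.
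\end{abstract}

\section{Introduction}\label{section1}

This paper is devoted to the positive solutions of the boundary value problem
\begin{equation}\label{BVP}
\begin{cases}
\, u''+a_{\mu}(x)g(u)=0 \\
\, u(0)=u(L)=0,
\end{cases}
\qquad a_{\mu}(x):=a^{+}(x)-\mu a^{-}(x),
\end{equation}
where $a^{\pm}$ are the positive and negative parts of an integrable function $a$ on $I:=[0,L]$, and $\mu>0$ is a parameter. The model nonlinearity is $g(s)=s^{p}$ with $p>1$. Solutions belong to $W^{2,1}(I)$ and satisfy the equation almost everywhere. A solution is \textit{positive} if $u>0$ on $\mathopen]0,L\mathclose[$.

The idea that $n$ positive humps of the weight should produce $2^{n}-1$ positive solutions goes back to a conjecture of G\'{o}mez-Re\~{n}asco and L\'{o}pez-G\'{o}mez \cite{GRLG} on a related equation (see \cite{FLGS} for its solution). For problem \eqref{BVP} with $g(s)=s^{p}$ and $\mu$ large, Gaudenzi, Habets and Zanolin \cite{GHZ1,GHZ3} found these solutions by shooting, writing out the proof for two and three humps. Bonheure, Gomes and Habets \cite{BGH} treated the corresponding elliptic problem by a variational method.

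The general theorem is due to Feltrin and Zanolin \cite{FZ}. They only ask that $g$ be continuous and positive, with $g(s)/s$ crossing suitable first eigenvalues. Their proof computes the Leray-Schauder degree on a family of unbounded sets through homotopies, and then separates the solutions by a combinatorial induction. The same scheme was later used for periodic and Neumann conditions \cite{FZ2}. Another route was indicated by Boscaggin, Dambrosio and Papini \cite{BDP}, who iterate a stretching lemma for paths in the phase plane. That lemma assumes a continuous weight and a locally Lipschitz $g$, superlinear both at zero and at infinity.

\medskip

Our purpose is to give a direct proof of the theorem of Feltrin and Zanolin. We make the following assumptions.
\begin{itemize}
\item[$(a_{1})$] $a\in L^{1}(I)$ and there are $n\geq1$ pairwise disjoint intervals $I_{i}=[\sigma_{i},\tau_{i}]\subseteq I$ such that $a\geq0$ a.e.\ and $a\not\equiv0$ on each $I_{i}$, while $a\leq0$ a.e.\ on the rest of $I$.
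\item[$(a_{2})$] If $p\in\mathopen]0,L\mathclose[$ is an endpoint of some $I_{i}$, then $\int_{U}a^{-}>0$ for every neighborhood $U$ of $p$ in $I$.
\item[$(g_{*})$] $g\colon[0,+\infty\mathclose[\to\mathbb{R}$ is continuous, $g(0)=0$, and $g(s)>0$ for $s>0$.
\end{itemize}
Condition $(a_{2})$ is the convention on the endpoints adopted in \cite[Section~5.2]{FZ}. We set
\begin{equation*}
g_{0}:=\limsup_{s\to0^{+}}\frac{g(s)}{s},\qquad g_{\infty}:=\liminf_{s\to+\infty}\frac{g(s)}{s},
\end{equation*}
and we denote by $\lambda_{1}^{i}$ and $\lambda_{0}$ the first Dirichlet eigenvalues of $\varphi''+\lambda a^{+}(x)\varphi=0$ on $I_{i}$ and on $I$, respectively.

\begin{theorem}\label{th-main}
Assume $(a_{1})$, $(a_{2})$, $(g_{*})$ and
\begin{equation}\label{crossing}
g_{0}<\lambda_{1}^{i}<g_{\infty},\qquad i=1,\ldots,n.
\end{equation}
Then there exist $0<r<R$ and $\mu^{*}>0$ such that, for every $\mu>\mu^{*}$ and every nonempty set $\mathcal{I}\subseteq\{1,\ldots,n\}$, problem \eqref{BVP} has a positive solution $u$ with
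\begin{equation}\label{local}
r<\max_{I_{i}}u<R\quad\text{for } i\in\mathcal{I},\qquad \max_{I_{i}}u<r\quad\text{for } i\notin\mathcal{I}.
\end{equation}
In particular, \eqref{BVP} has at least $2^{n}-1$ positive solutions for $\mu>\mu^{*}$.
\end{theorem}

In \cite{FZ} the condition at zero is $g_{0}<\lambda_{0}$, and $\lambda_{0}\leq\lambda_{1}^{i}$ for all $i$. Thus Theorem~\ref{th-main} contains \cite[Theorem~1.1]{FZ}, its general form \cite[Theorem~5.3]{FZ}, and the version for $L^{1}$-weights described in \cite[Section~5.4]{FZ} (see Corollary~\ref{cor-FZ}).

The idea of the proof is to treat the heights of the solution as additional unknowns. On $I_{i}$ we replace $g(u)$ by
\begin{equation*}
g\Bigl(u+t_{i}-\max_{I_{i}}u\Bigr),
\end{equation*}
that is, we translate the graph of $u$ vertically until its top is at height $t_{i}$. The number $t_{i}$ is confined to $[r,R]$ if $i\in\mathcal{I}$ and to $[0,r]$ otherwise. The modified term is bounded, so Schauder's theorem gives a pair $(u,t)$ at once. Two elementary estimates then show that all the translations are zero. No degree, homotopy or induction on the humps is involved, and the initial value problems need not have unique solutions.

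Several ingredients are borrowed. The localization \eqref{local} and the use of first eigenfunctions together with concavity come from \cite{FZ} (see also \cite{GHZ2}). The fact that the humps decouple as $\mu\to+\infty$ underlies \cite{BGH}. The rule by which we update $t_{i}$ is the classical one for deducing the Poincar\'{e}-Miranda theorem from Brouwer's theorem. Similar reversals of expansive directions are used for fixed points in cones and cylinders by Precup \cite{P}, Kwong \cite{K} and Feltrin \cite{F}. What we have not found in the literature is the translated problem, and the resulting proof.

\medskip

The paper is organized as follows. Section~\ref{section2} contains the two estimates. In Section~\ref{section3} we prove Theorem~\ref{th-main} and recover the statements of \cite{FZ}. Section~\ref{section4}, which is not needed for these results, extends the argument to nonlinearities $f(x,s)$ and ends with some remarks.

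\section{Preliminary results}\label{section2}

In this section and in the proof of Theorem~\ref{th-main} we assume $(a_{1})$, $(a_{2})$, $(g_{*})$ and \eqref{crossing}. We extend $g$ by setting $g(s):=0$ for $s<0$.

Recall that, for a compact interval $J$ and $q\in L^{1}(J)$ with $q\geq0$ and $q\not\equiv0$, the first Dirichlet eigenvalue of $\varphi''+\lambda q(x)\varphi=0$ on $J$ is the minimum of $\int_{J}(\varphi')^{2}$ over the functions $\varphi\in H^{1}_{0}(J)$ with $\int_{J}q\varphi^{2}=1$. It is positive, and it has an eigenfunction which is positive in the interior of $J$. Let $\varphi_{i}$ be such an eigenfunction for $\lambda_{1}^{i}$, normalized by
\begin{equation}\label{normal}
\varphi_{i}'(\sigma_{i})-\varphi_{i}'(\tau_{i})=\lambda_{1}^{i}\int_{I_{i}}a\varphi_{i}\,dx=1.
\end{equation}

A non-negative concave function $w$ on $I_{i}$ satisfies $w\geq\omega_{i}\max_{I_{i}}w$, where $\omega_{i}(x):=\min\{x-\sigma_{i},\tau_{i}-x\}/(\tau_{i}-\sigma_{i})$. Therefore
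\begin{equation}\label{concave}
\int_{I_{i}}w\,a\varphi_{i}\,dx\geq c\,\max_{I_{i}}w,\qquad\text{with } c:=\min_{j}\int_{I_{j}}\omega_{j}\,a\varphi_{j}\,dx>0.
\end{equation}

The first lemma concerns the translated equation on a single positive hump.

\begin{lemma}\label{lem-pos}
There exist $0<r<R$ and $\eta>0$ with the following property. Let $i\in\{1,\ldots,n\}$ and $t\in\mathbb{R}$, and let $u\geq0$ satisfy
\begin{equation*}
u''+a(x)g(u+t-m)=0\quad\text{on } I_{i},\qquad\text{where } m:=\max_{I_{i}}u.
\end{equation*}
\begin{itemize}
\item[$(i)$] If $t\leq\min\{m,r\}$ and $u(\sigma_{i}),u(\tau_{i})\leq\eta$, then $m<r$.
\item[$(ii)$] If $t\geq m$, then $t<R$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{crossing} there are $\varepsilon,r,C>0$ such that, for all $i$,
\begin{equation*}
g(s)\leq(\lambda_{1}^{i}-\varepsilon)s\quad\text{for } 0\leq s\leq r,\qquad
g(s)\geq(\lambda_{1}^{i}+\varepsilon)s-C\quad\text{for } s\geq0.
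\end{equation*}
Put $\eta:=\varepsilon cr/2$ and fix $R>r$ with $\varepsilon cR>C/\lambda_{1}^{i}$ for all $i$.

The functions $u$ and $w:=u+t-m$ are concave on $I_{i}$, and $\max_{I_{i}}w=t$. Integrating $u''\varphi_{i}-u\varphi_{i}''$ gives
\begin{equation}\label{green}
\int_{I_{i}}\bigl(\lambda_{1}^{i}u-g(w)\bigr)a\varphi_{i}\,dx=u(\sigma_{i})\varphi_{i}'(\sigma_{i})-u(\tau_{i})\varphi_{i}'(\tau_{i})=:B.
\end{equation}
Since $\varphi_{i}'(\sigma_{i})\geq0\geq\varphi_{i}'(\tau_{i})$, by \eqref{normal} the number $B$ is a convex combination of $u(\sigma_{i})$ and $u(\tau_{i})$.

In case $(i)$ we have $w\leq\min\{u,r\}$, hence $g(w)\leq(\lambda_{1}^{i}-\varepsilon)u$. Then \eqref{green} and \eqref{concave} yield $\varepsilon cm\leq B\leq\eta$, that is, $m\leq r/2$.

In case $(ii)$ we have $w\geq u\geq0$, hence $\lambda_{1}^{i}u-g(w)\leq C-\varepsilon w$. Then \eqref{green}, \eqref{normal} and \eqref{concave} yield $0\leq B\leq C/\lambda_{1}^{i}-\varepsilon ct$, so $t<R$.
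\end{proof}

From now on $r$, $R$ and $\eta$ are fixed. We set
\begin{equation*}
g_{R}(s):=g(\min\{s,R\}),\qquad M:=\max_{[0,R]}g,\qquad K:=M\|a^{+}\|_{L^{1}(I)}.
\end{equation*}
The second lemma says that large negative humps force the values at the endpoints of the $I_{i}$ to be small.

\begin{lemma}\label{lem-neg}
There exists $\mu^{*}>0$ such that, if $\mu>\mu^{*}$ and $h\in L^{1}(I)$ satisfies $h\geq0$ and $\int_{I}h\leq K$, then every solution of
\begin{equation}\label{eq-h}
u''+h(x)-\mu a^{-}(x)g_{R}(u)=0,\qquad u(0)=u(L)=0,
\end{equation}
is non-negative and satisfies $u(\sigma_{i}),u(\tau_{i})\leq\eta$ for all $i$.
\end{lemma}

\begin{proof}
On a component of $\{u<0\}$ the function $u$ would be concave and would vanish at both ends, which is impossible. So $u\geq0$, and $u'(0)\geq0\geq u'(L)$. Integrating $u''\geq-h$ over $[0,x]$ and over $[x,L]$, and then integrating \eqref{eq-h} over $I$, we get
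\begin{equation*}
|u'|\leq K\quad\text{on } I,\qquad \mu\int_{I}a^{-}g_{R}(u)\,dx\leq K.
\end{equation*}
Suppose that $u(p)>\eta$ at an endpoint $p$ of some $I_{i}$. Then $0<p<L$, and $u\geq\eta/2$ on $U_{p}:=\{x\in I\colon|x-p|\leq\eta/(2K)\}$. Consequently
\begin{equation*}
\mu A_{p}\leq K,\qquad\text{where } A_{p}:=\int_{U_{p}}a^{-}(x)\inf_{s\geq\eta/2}g_{R}(s)\,dx.
\end{equation*}
By $(a_{2})$ and $(g_{*})$, each of the finitely many constants $A_{p}$ is positive. It is enough to take $\mu^{*}>0$ at least as large as all the quotients $K/A_{p}$.
\end{proof}

\section{Multiplicity results}\label{section3}

We use Schauder's theorem in the following form \cite[Corollary~11.2]{GT}: \textit{a continuous map from a nonempty closed convex subset of a Banach space into itself, whose image is relatively compact, has a fixed point.}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Fix $\mu>\mu^{*}$ and a nonempty set $\mathcal{I}\subseteq\{1,\ldots,n\}$. Let $Q:=Q_{1}\times\cdots\times Q_{n}$, where $Q_{i}:=[r,R]$ for $i\in\mathcal{I}$ and $Q_{i}:=[0,r]$ for $i\notin\mathcal{I}$. Let $P_{i}\colon\mathbb{R}\to Q_{i}$ be the nearest point projection, and write $m_{i}(u):=\max_{I_{i}}u$.

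\medskip

\noindent
\textit{Step 1: A fixed point.}
For $(u,t)\in\mathcal{C}(I)\times Q$ define
\begin{equation*}
h_{u,t}(x):=
\begin{cases}
\, a(x)\,g\bigl(u(x)+t_{i}-m_{i}(u)\bigr), & \text{if } x\in I_{i},\ i=1,\ldots,n;\\
\, 0, & \text{otherwise.}
\end{cases}
\end{equation*}
The argument of $g$ is at most $t_{i}\leq R$, so $0\leq h_{u,t}\leq Ma^{+}$. Let $T(u,t):=(\hat{u},\hat{t}\,)$, where $\hat{u}$ is the solution of the linear problem
\begin{equation*}
-\hat{u}''=h_{u,t}(x)-\mu a^{-}(x)g_{R}(u(x)),\qquad \hat{u}(0)=\hat{u}(L)=0,
\end{equation*}
and
\begin{equation*}
\hat{t}_{i}:=
\begin{cases}
\, P_{i}\bigl(2t_{i}-m_{i}(u)\bigr), & \text{if } i\in\mathcal{I};\\
\, P_{i}\bigl(m_{i}(u)\bigr), & \text{if } i\notin\mathcal{I}.
\end{cases}
\end{equation*}
We have $|\hat{u}''|\leq M|a_{\mu}|$, a fixed integrable function. Hence $T$ is a continuous map of $\mathcal{C}(I)\times Q$ into itself, by dominated convergence. Moreover, the functions $\hat{u}$ are uniformly Lipschitz and vanish at $0$, so the image of $T$ is relatively compact. By Schauder's theorem, $T$ has a fixed point $(u,t)$.

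\medskip

\noindent
\textit{Step 2: The translations vanish.}
Write $m_{i}:=m_{i}(u)$. The function $u$ solves \eqref{eq-h} with $h=h_{u,t}$, so Lemma~\ref{lem-neg} gives $u\geq0$ and $u(\sigma_{i}),u(\tau_{i})\leq\eta$. As $a^{-}=0$ a.e.\ on $I_{i}$, we can apply Lemma~\ref{lem-pos} on each $I_{i}$, with $t_{i}$ and $m_{i}$ in place of $t$ and $m$.

Let $i\notin\mathcal{I}$. Then $t_{i}=\min\{m_{i},r\}$, so $(i)$ gives $m_{i}<r$, and thus $t_{i}=m_{i}$.

Let $i\in\mathcal{I}$, so that $t_{i}=P_{i}(2t_{i}-m_{i})$. If $t_{i}=r$, then $2r-m_{i}\leq r$, that is, $m_{i}\geq r$. This contradicts $(i)$. If $t_{i}=R$, then $2R-m_{i}\geq R$, that is, $m_{i}\leq R$. This contradicts $(ii)$. Hence $r<t_{i}<R$, which forces $t_{i}=2t_{i}-m_{i}$, and again $t_{i}=m_{i}$.

We have shown that $h_{u,t}=a^{+}g(u)$ and that \eqref{local} holds.

\medskip

\noindent
\textit{Step 3: Conclusion.}
On each component of $I\setminus\bigcup_{i}I_{i}$ the function $u$ is convex, so \eqref{local} and the boundary conditions give $u<R$ on $I$. Therefore $g_{R}(u)=g(u)$ and $u$ solves \eqref{BVP}.

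Since $g(s)/s$ is bounded on $\mathopen]0,R]$, the function $u$ also solves a linear equation $u''+q(x)u=0$ with $q\in L^{1}(I)$. A zero of $u$ in $\mathopen]0,L\mathclose[$ would be a double zero and would imply $u\equiv0$. This is excluded by \eqref{local}, because $\mathcal{I}\neq\emptyset$. So $u$ is a positive solution. Finally, by \eqref{local}, different sets $\mathcal{I}$ give different solutions.
\end{proof}

The next statement includes Theorem~1.1, Theorem~5.3 and Corollary~5.1 of \cite{FZ}.

\begin{corollary}\label{cor-FZ}
Assume $(a_{1})$ and $(g_{*})$, and let $a^{-}\not\equiv0$ between any two consecutive intervals $I_{i}$. If $g_{0}<\lambda_{0}$ and $g_{\infty}>\max_{i}\lambda_{1}^{i}$, then \eqref{BVP} has at least $2^{n}-1$ positive solutions for all sufficiently large $\mu$.
\end{corollary}

\begin{proof}
Replace each $I_{i}$ by the largest closed subinterval of $I$ which contains it and on which $a^{-}=0$ a.e. The new intervals are still pairwise disjoint and satisfy $(a_{1})$. They satisfy $(a_{2})$ by maximality. By the variational characterization, the first eigenvalue of the $i$-th new interval lies in $[\lambda_{0},\lambda_{1}^{i}]$. So \eqref{crossing} holds for the new intervals, and Theorem~\ref{th-main} applies.
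\end{proof}

\begin{remark}\label{rem-sharp}
The condition $g_{0}<\min_{i}\lambda_{1}^{i}$ cannot be relaxed to a weak inequality. Let $\lambda_{1}^{k}=\min_{i}\lambda_{1}^{i}$ and $g(s)=\lambda_{1}^{k}s+s^{2}$. For a positive solution $u$ of \eqref{BVP}, identity \eqref{green} with $w=u$ would give $-\int_{I_{k}}u^{2}a\varphi_{k}\,dx=B\geq0$. Hence there is no positive solution, for any $\mu>0$.
$\hfill\lhd$
\end{remark}

\section{A more general case}\label{section4}

\subsection{Nonuniform conditions}

The product form of the nonlinearity is not essential, and the growth conditions may depend on $x$, as they do in \cite[Section~2]{FZ}. Let $f\colon I\times[0,+\infty\mathclose[\to\mathbb{R}$ be an $L^{1}$-Carath\'{e}odory function and let $I_{1},\ldots,I_{n}\subseteq I$ be pairwise disjoint nontrivial compact intervals. We assume the following.
\begin{itemize}
\item[$(f_{1})$] For a.e.\ $x$ and all $s\geq0$, we have $f(x,s)\geq0$ if $x\in\bigcup_{i}I_{i}$ and $f(x,s)\leq0$ otherwise. If $p\in\mathopen]0,L\mathclose[$ is an endpoint of some $I_{i}$, every neighborhood of $p$ contains a set of positive measure on which $f(x,s)<0$ for all $s>0$.
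\item[$(f_{2})$] There are $k\in L^{1}(I)$ and $s_{0}>0$ such that $|f(x,s)|\leq k(x)s$ for a.e.\ $x$ and all $s\in[0,s_{0}]$.
\item[$(f_{3})$] For each $i$ there are non-negative nontrivial weights $q_{0},q_{\infty}\in L^{1}(I_{i})$, whose first Dirichlet eigenvalues on $I_{i}$ satisfy $\kappa_{0}>1>\kappa_{\infty}$, such that
\begin{equation*}
\limsup_{s\to0^{+}}\frac{f(x,s)}{s}\leq q_{0}(x),\quad \liminf_{s\to+\infty}\frac{f(x,s)}{s}\geq q_{\infty}(x),\quad\text{uniformly a.e.\ on } I_{i}.
\end{equation*}
\end{itemize}

\begin{theorem}\label{th-f}
Under $(f_{1})$, $(f_{2})$ and $(f_{3})$, the conclusion of Theorem~\ref{th-main} holds for the problem
\begin{equation*}
u''+f^{+}(x,u)-\mu f^{-}(x,u)=0,\qquad u(0)=u(L)=0.
\end{equation*}
\end{theorem}

\begin{proof}
Set $f(x,s):=0$ for $s<0$ and replace $a^{\pm}(x)g(s)$ by $f^{\pm}(x,s)$ throughout.

We first check Lemma~\ref{lem-pos}. Fix $i$, and let $\psi_{0}$ and $\psi_{\infty}$ be the positive eigenfunctions for $\kappa_{0}$ and $\kappa_{\infty}$, normalized as in \eqref{normal}. Take $c>0$ such that the inequality in \eqref{concave} holds on $I_{i}$ with $q_{0}\psi_{0}$, and with $q_{\infty}\psi_{\infty}$, in place of $a\varphi_{i}$. Choose $\varepsilon>0$ so small that
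\begin{equation*}
c_{0}:=(\kappa_{0}-1)c-\varepsilon\|\psi_{0}\|_{L^{1}}>0,\qquad c_{\infty}:=(1-\kappa_{\infty})c-\varepsilon\|\psi_{\infty}\|_{L^{1}}>0.
\end{equation*}
There are $r>0$ and $\gamma\in L^{1}(I_{i})$ such that, a.e.\ on $I_{i}$, we have $f(x,s)\leq(q_{0}(x)+\varepsilon)s$ for $0\leq s\leq r$ and $f(x,s)\geq(q_{\infty}(x)-\varepsilon)s-\gamma(x)$ for $s\geq0$. Using \eqref{green} with $\psi_{0}$ in case $(i)$ and with $\psi_{\infty}$ in case $(ii)$, we obtain, respectively,
\begin{align*}
\eta&\geq\int_{I_{i}}\bigl(\kappa_{0}q_{0}u-f(x,w)\bigr)\psi_{0}\,dx\geq c_{0}m,\\
0&\leq\int_{I_{i}}\bigl(\kappa_{\infty}q_{\infty}u-f(x,w)\bigr)\psi_{\infty}\,dx\leq\int_{I_{i}}\gamma\psi_{\infty}\,dx-c_{\infty}t.
\end{align*}
The lemma follows by choosing first $r$, then $\eta$ and $R$, so that they work for all $i$.

Next, let $\gamma_{R}\in L^{1}(I)$ be a positive bound for $|f(x,s)|$ when $0\leq s\leq R$. The proof of Lemma~\ref{lem-neg} applies with $K:=\|\gamma_{R}\|_{L^{1}(I)}$ and
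\begin{equation*}
A_{p}:=\int_{U_{p}}\inf_{s\geq\eta/2}f^{-}(x,\min\{s,R\})\,dx,
\end{equation*}
which is positive by $(f_{1})$. The three steps in Section~\ref{section3} are now unchanged. In Step~1 the integrable bound for $|\hat{u}''|$ is $(1+\mu)\gamma_{R}$. In Step~3 we use that $|f(x,s)|/s\leq k(x)+\gamma_{R}(x)/s_{0}$ for $0<s\leq R$.
\end{proof}

\subsection{Final remarks}

The proof of Theorem~\ref{th-main} gives an explicit threshold. The constants $r$, $R$, $\eta$ and $K$ depend only on $g$, $a^{+}$ and the intervals $I_{i}$. The negative part of the weight enters $\mu^{*}$ only through its integrals over the sets $U_{p}$.

In \cite{FZ} the multiplicity theorem is reached through a conditional criterion \cite[Theorem~4.1]{FZ}, whose hypothesis is that the degree is well defined for a family of auxiliary operators. Our argument bypasses that criterion and does not reprove it. Nor does it compute the degree $(-1)^{\#\mathcal{I}}$ of the set described by \eqref{local}, for which we refer to \cite{FZ}.

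\end{document}
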